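\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{float}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}

\title{Circular-Arc Graphs with Short Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular-arc model is a $\lambda$-CA model when none of its arcs is longer than a fraction $\lambda$ of the circle, and a $\lambda$-CA graph is the intersection graph of such a model. The $\frac13$-CA graphs are the normal Helly circular-arc graphs, while the $\frac12$-CA graphs are the normal circular-arc graphs. Lin, Soulignac, and Szwarcfiter determined which circular-arc graphs are normal Helly, and derived a recognition algorithm. We extend their characterization to every $\lambda<\frac12$, using generalizations of holes, wheels, and interval graphs. We then prove that $\lambda$-CA graphs can be recognized in polynomial time for every fixed rational $\lambda<\frac12$. Finally, we show that the number of minimal forbidden induced subgraphs becomes exponential as soon as $\lambda>\frac13$.

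\vspace*{3mm}\noindent{\bf Keywords:} normal Helly circular-arc graphs, normal circular-arc graphs, forbidden induced subgraphs, powers of cycles, recognition algorithms
\end{abstract}

\section{Introduction}

A \emph{circular-arc model} is a finite family of arcs of a circle, and its intersection graph is a \emph{circular-arc graph}. If the arcs leave a point uncovered, the graph is an \emph{interval graph}. Between these two classes lie the \emph{normal} (NCA) graphs, which have a model in which no two arcs cover the circle, and the \emph{normal Helly} (NHCA) graphs, which have a model in which no three or fewer arcs cover it.

\citet{LSS2013} proved that a circular-arc graph is NHCA if and only if it contains no induced wheel, $3$-sun, rising sun, umbrella, or tent. Apart from the wheels, these are the chordal circular-arc graphs in the list of minimal non-interval graphs of \citet{LB1962}. Their theorem, and their corollary about models, can therefore be stated as follows.

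\begin{theorem}[\citealp{LSS2013}]\label{thm:LSS}
A circular-arc graph is NHCA if and only if it contains no wheel, and it either contains a hole or is an interval graph. If it is NHCA and contains a hole, then all its models are NHCA.
\end{theorem}

Later, \citet{CGS2017} found the remaining minimal non-NHCA graphs, which are not circular-arc, and gave a certifying linear-time recognition algorithm. Forbidden induced subgraphs are also known for Helly circular-arc graphs among circular-arc graphs \citep{Safe2022}, and for circular-arc graphs among chordal graphs \citep{CK2024}.

The NHCA and NCA classes belong to a single scale. Call a model \emph{$\lambda$-CA} if every arc has at most $\lambda$ times the length of the circle, and call a graph \emph{$\lambda$-CA} if it has such a model. Then NHCA means $\frac13$-CA and NCA means $\frac12$-CA. We know of no earlier characterization or polynomial-time recognition algorithm for any $\lambda$ strictly between these two values.

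This paper treats the whole range $0<\lambda<\frac12$. Sections~\ref{sec:prelim} and~\ref{sec:why} give the definitions and relate the scale to earlier work. In Section~\ref{sec:structure} we characterize the $\lambda$-CA graphs (Theorem~\ref{thm:main}); the case $\lambda=\frac13$ is Theorem~\ref{thm:LSS}. In that characterization the interval graphs are replaced by larger classes, the $\ell$-framed graphs. Section~\ref{sec:algorithms} shows how to recognize these, which yields a polynomial-time algorithm for every fixed rational $\lambda<\frac12$ (Theorem~\ref{thm:algorithm}). In Section~\ref{sec:many} we prove that there are exponentially many minimal forbidden subgraphs for each $\lambda\in(\frac13,\frac12]$. Section~\ref{sec:conclusions} states what these results leave unsettled.

\section{Preliminaries}\label{sec:prelim}

The number of vertices of a graph $G$ is denoted by $n$, and $N[v]$ is the closed neighborhood of a vertex $v$. For a vertex set $D$, we write $N(D)$ for the set of vertices outside $D$ with a neighbor in $D$. A vertex is \emph{complete to} $D$ if it is adjacent to every vertex of $D$, and it is \emph{universal} if it is adjacent to all the other vertices. A \emph{complete set} is a set of pairwise adjacent vertices, and a \emph{clique} is a maximal complete set. We say that $G$ \emph{contains} $H$ if $H$ is isomorphic to an induced subgraph of $G$. A \emph{hole} is a chordless cycle of length at least four, and a \emph{wheel} is a hole together with a vertex complete to it. For $k\ge1$ and $m\ge2k+2$, the graph $C_m^k$ has vertex set $\mathbb Z_m$, two vertices being adjacent when their cyclic distance is at most $k$.

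\subsection{Circular-arc models}

The circle has length $1$. Arcs are open, and an arc $A$ runs clockwise from its \emph{beginning point} $s(A)$ to its \emph{ending point} $t(A)$. These points are the \emph{extremes} of the model, and we assume that they are pairwise distinct. Two models are \emph{equal} if their extremes appear in the same order. Graph terminology is applied to models through their intersection graphs.

We often \emph{unroll} a model into a family of intervals of the real line that is invariant under $x\mapsto x+1$. Let $F(x)$ be the largest ending point of an interval containing $x$, and let $F(x)=x$ if there is no such interval. The map $F$ is nondecreasing, and $F(x+1)=F(x)+1$.

\subsection{The ratio of a model}

An \emph{$(m,k)$-frame} of a model $\M$ is a set of $m\geq1$ points of the circle, none of them an extreme, such that every arc contains at most $k$ of them. The \emph{ratio} $\rho(\M)$ is the infimum of $k/m$ over all frames. Removing arcs does not increase the ratio. If $\M$ does not cover the circle, then it has $(m,0)$-frames for every $m$, and $\rho(\M)=0$.

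A \emph{core} of $\M$ with parameters $m,k\ge1$ is a sequence $(A_i)_{i\in\mathbb Z}$ of unrolled intervals whose ending points $t_i$ are increasing and satisfy $t_{i+m}=t_i+1$ and $F(t_i)=t_{i+k}$. We also regard it as a submodel with $m$ arcs.

\begin{lemma}\label{lem:core}
Every model $\M$ that covers the circle has a core. For every core with parameters $m,k$ the following hold.
\begin{enumerate}[(i)]
\item $t_{i-k-1}<s(A_i)<t_{i-k}$. Hence, for $i<j$, $A_i$ meets $A_j$ if and only if $j-i\le k$.
\item Every arc of $\M$ meets at most $2k+1$ arcs of the core.
\item Both $\M$ and the core have ratio $k/m$, and $\M$ has an $(m',k')$-frame whenever $k'/m'\ge k/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $F$ acts on the finitely many ending points of $\M$, so it has a periodic orbit. On the unrolled orbit $F$ is an increasing bijection with $F(t)>t$, so it shifts the indices by some $k\ge1$. This gives a core.

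(i) The interval $A_i$ contains $t_{i-k}$. It does not contain $t_{i-k-1}$, since $F(t_{i-k-1})<t_i$.

(ii) Given an interval $A$, let $i$ be minimum with $t_i>s(A)$. Then $t(A)\le F(t_i)=t_{i+k}$. By~(i), $A$ meets $A_j$ only if $i\le j\le i+2k$.

(iii) By (i), every point that is not an extreme lies in at least $k$ of the $m$ arcs of the core. Counting incidences gives $m'k\le mk'$ for every $(m',k')$-frame of the core. Conversely, let $k'/m'\ge k/m$, and choose points $p_i$ just after the $t_i$, with $p_{i+m}=p_i+1$. An interval containing $p_i$ also contains $t_i$, so it ends before $p_{i+k}$. Put $p'_j=p_{\lfloor jm/m'\rfloor}$. Since $\lfloor k'm/m'\rfloor\ge k$, no interval contains both $p'_j$ and $p'_{j+k'}$. After coinciding points are slightly separated, the $p'_j$ form an $(m',k')$-frame of $\M$.
\end{proof}

\section{Why study $\lambda$-CA graphs?}\label{sec:why}

The ratio measures both how short the arcs can be made and how few arcs cover the circle.

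\begin{proposition}\label{prop:ratio}
Let $\M$ be a model, $\lambda>0$, and $h\ge2$ an integer.
\begin{enumerate}[(i)]
\item $\M$ is equal to a $\lambda$-CA model if and only if $\rho(\M)<\lambda$.
\item Some $h$ or fewer arcs of $\M$ cover the circle if and only if $\rho(\M)\ge1/h$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $\rho(\M)>0$, the $m$ arcs of a core cover almost every point at least $k$ times, and they cover the points just before $t_0$ exactly $k+1$ times. Thus one of them is longer than $k/m=\rho(\M)$. Conversely, take an $(m,k)$-frame with $k/m<\lambda$. Stretch a small neighborhood of each of its points to length $(1-\epsilon)/m$, and shrink the rest of the circle to total length $\epsilon$. Every arc now has length at most $k/m+\epsilon$.

(ii) If $h$ arcs cover the circle, then $m\le hk$ for every $(m,k)$-frame. If a core has $hk\ge m$, then $A_k,A_{2k},\ldots,A_{hk}$ cover $[t_0,t_0+1)$.
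\end{proof}

So the NHCA graphs are the $\frac13$-CA graphs and the NCA graphs are the $\frac12$-CA graphs. Moreover, every NCA graph is $\lambda$-CA for some $\lambda<\frac12$. Frames also arise in representations by paths on a rectangle. In that setting, \citet{Alcon2018} proved that a graph has a model with a $(4,1)$-frame if and only if it is NHCA and contains no $C_{4k-1}^k$ with $k\ge2$.

For a fixed model, the ratio is a known parameter. It is the rotation number of $F$, and it is essentially the winding fraction of \citet{AA2017}. Reductions of a model to a power of a cycle appear in \citet{GH1988}, \citet{LSS2010}, and \citet{AAFPP2016}. The numbers
\[
r_\ell=\frac{\ell}{2\ell+1}\qquad(\ell=0,1,2,\ldots),
\]
which govern our results, are the values of $k/m$ at which the clique complex of $C_m^k$ changes its homotopy type \citep{Adamaszek2013}. Our problem is to minimize the ratio over all the models of a graph. The next lemma, whose alternation argument is due to \citet{GH1988}, solves it for powers of cycles.

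\begin{lemma}\label{lem:powers}
Every model of $C_m^k$ has ratio $k/m$.
\end{lemma}

\begin{proof}
The closed neighborhoods of $C_m^k$ are pairwise incomparable, so no arc contains another. No two arcs $A,B$ cover the circle, since an arc disjoint from $A$ would lie inside $B$. If $t(A)$ and $t(B)$ were consecutive extremes in this order, every arc meeting $B$ would meet $A$. Hence beginning and ending points alternate, and every ending point lies in the same number $k'\geq1$ of arcs. The whole model is then a core with parameters $m,k'$. By Proposition~\ref{prop:ratio}, $2k'<m$. Thus every vertex has degree $2k'$, and $k'=k$.
\end{proof}

\section{The structure of $\lambda$-CA graphs}\label{sec:structure}

Each of the three ingredients of Theorem~\ref{thm:LSS} has a version for every $\ell\ge0$. An \emph{$\ell$-hole} is a graph $C_m^k$ with
\[
m=(2\ell+1)a+2\ell+3,\qquad k=\ell a+\ell+1
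\]
for some integer $a\ge1$. Note that $r_\ell<k/m<r_{\ell+1}$. An \emph{$\ell$-wheel} is an $\ell$-hole together with a vertex complete to it. A model is \emph{$\ell$-framed} if it has a $(2\ell+1,\ell)$-frame. By Lemma~\ref{lem:core}, this means that its ratio is at most $r_\ell$. A graph is \emph{$\ell$-framed} if it has such a model. The $0$-holes, $0$-wheels, and $0$-framed graphs are the holes, wheels, and interval graphs.

We study models first, and then deduce the characterization of the graphs.

\begin{lemma}\label{lem:holes}
If $r_\ell<\rho(\M)<r_{\ell+1}$, then $\M$ has no universal arc, it contains a graph $C_m^k$ with $k/m=\rho(\M)$, and it contains an $\ell$-hole.
\end{lemma}

\begin{proof}
Take a core with parameters $m,k$. Since $k/m<\frac12$ and $k/m\ne r_k$, we have $m\ge2k+2$. The first two claims follow from Lemma~\ref{lem:core}.

For the third, replace $\M$ by a minimal submodel of ratio greater than $r_\ell$. Then $\M$ is its own core, say with parameters $m,k$. The integers $a=(\ell+1)m-(2\ell+3)k$ and $b=(2\ell+1)k-\ell m$ are positive, and
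\[
m=(2\ell+1)a+(2\ell+3)b,\qquad k=\ell a+(\ell+1)b.
\]
It suffices to show that $b=1$.

Remove the arc $A_0$, and let $F'$ be the map $F$ of the remaining model. Then $F'(t_i)=t_{i+k}$, except that $F'(t_i)=t_{i+k-1}$ when $i\equiv-k\pmod m$. Call a step of the second kind \emph{slow}. By minimality, the remaining model has a $(2\ell+1,\ell)$-frame. Its unrolled points $p_j$, in increasing order, satisfy $F'(p_j)\le p_{j+\ell}$. So $2\ell+1$ steps of $F'$ take $p_0$ to at most $p_0+\ell$. Choose $i$ with $t_i\le p_0<t_{i+1}$. By monotonicity, $2\ell+1$ steps take $t_i$ to at most $t_{i+\ell m}$. Hence at least $b$ of these steps are slow.

Suppose $b\ge2$, and take two successive slow steps, $h$ steps apart, where $1\le h\le2\ell$. Then $hk-1=jm$ for some integer $j$. Multiplying by $2\ell+1$ gives
\[
hb-(2\ell+1)=m\bigl((2\ell+1)j-h\ell\bigr).
\]
Both $hb$ and $2\ell+1$ lie strictly between $0$ and $m$, so both sides are zero. Thus $2\ell+1$ divides $h\ell$, and so it divides $h$, a contradiction.
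\end{proof}

\begin{lemma}\label{lem:complete}
If $\rho(\M)\ge r_j$ with $j\ge1$, then some submodel of $\M$ formed by pairwise intersecting arcs has ratio at least $r_j$.
\end{lemma}

\begin{proof}
If $\rho(\M)\ge\frac12$, take two arcs that cover the circle. Otherwise, take a core. From $r_j\le k/m$ and $m\ge2k+1$ we get $k\ge j$, so $m\ge2j+1$. Let $B_i=A_{\lfloor im/(2j+1)\rfloor}$. Since $\lceil jm/(2j+1)\rceil\le k$, each of $B_{i+1},\ldots,B_{i+j}$ contains $t(B_i)$. Therefore the $2j+1$ arcs $B_0,\ldots,B_{2j}$ pairwise intersect, and they cover every point at least $j$ times. Counting incidences with a frame shows that their ratio is at least $r_j$.
\end{proof}

\begin{theorem}\label{thm:wheels}
Let $\M$ be a model that contains an $\ell$-hole. Then $\rho(\M)<r_{\ell+1}$ if and only if $\M$ contains no $\ell$-wheel.
\end{theorem}

\begin{proof}
A model of an $\ell$-wheel has ratio greater than $r_\ell$ by Lemma~\ref{lem:powers}. It has a universal arc, so its ratio is at least $r_{\ell+1}$ by Lemma~\ref{lem:holes}.

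For the converse, suppose $\rho(\M)\ge r_{\ell+1}$. Start with the submodel of an $\ell$-hole and insert the other arcs one at a time. At some moment we have a submodel $\M'$ and an arc $A$ with
\[
r_\ell<\rho(\M')<r_{\ell+1}\le\rho(\M'\cup\{A\}).
\]
Let $\N$ consist of the arcs of $\M'$ that meet $A$. By Lemma~\ref{lem:complete}, $\M'\cup\{A\}$ has a submodel $\K$ of pairwise intersecting arcs with $\rho(\K)\ge r_{\ell+1}$. It must include $A$, so $\K\subseteq\N\cup\{A\}$.

Suppose that $\N$ has a $(2\ell+1,\ell)$-frame, which we may take to avoid the extremes of $\M$. If $A$ contains at most $\ell$ of its points, then it is a frame of $\K$, which is impossible. Otherwise, every arc disjoint from $A$ contains at most $\ell$ of its points. Then it is a frame of $\M'$, which is also impossible. Hence $r_\ell<\rho(\N)<r_{\ell+1}$. By Lemma~\ref{lem:holes}, $\N$ contains an $\ell$-hole, and this forms an $\ell$-wheel with $A$.
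\end{proof}

\begin{theorem}\label{thm:main}
Let $0<\lambda<\frac12$, and let $\ell$ be the integer with $r_\ell<\lambda\le r_{\ell+1}$. A circular-arc graph $G$ is $\lambda$-CA if and only if
\begin{enumerate}[(i)]
\item $G$ contains no $\ell$-wheel,
\item $G$ contains no $C_m^k$ with $\lambda\le k/m<r_{\ell+1}$, and
\item $G$ either contains an $\ell$-hole or is $\ell$-framed.
\end{enumerate}
If $G$ is $\lambda$-CA and contains an $\ell$-hole, then every model of $G$ is equal to a $\lambda$-CA model, and has ratio $\max\{k/m \mid G\text{ contains }C_m^k\}$.
\end{theorem}

\begin{proof}
Suppose $G$ has a model of ratio less than $\lambda$. Then (i) follows from Theorem~\ref{thm:wheels}, (ii) from Lemma~\ref{lem:powers}, and (iii) from Lemma~\ref{lem:holes}.

Now assume (i)--(iii). If $G$ is $\ell$-framed, then it is $\lambda$-CA because $r_\ell<\lambda$. If $G$ contains an $\ell$-hole, let $\M$ be any model of $G$. By Lemma~\ref{lem:powers} and Theorem~\ref{thm:wheels}, $r_\ell<\rho(\M)<r_{\ell+1}$. By Lemmas~\ref{lem:powers} and~\ref{lem:holes}, $\rho(\M)$ is the stated maximum. This is less than $\lambda$ by~(ii), and Proposition~\ref{prop:ratio} applies.
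\end{proof}

For $\lambda=\frac13$ we have $\ell=0$ and condition (ii) is empty, so we recover Theorem~\ref{thm:LSS}.

\section{The algorithms}\label{sec:algorithms}

The ratio of a given model is found by iterating $F$ until an ending point repeats. By Theorem~\ref{thm:main}, if this ratio is at least $\lambda$, then the graph is $\lambda$-CA exactly when it is $\ell$-framed. For $\ell=0$, this is tested by the interval graph algorithm of \citet{BL1976}. We solve the problem for each fixed $\ell\ge1$.

The idea is to cut the circle at a bounded number of points and to guess, for each point, the vertices whose arcs contain it once all arcs are prolonged as far as possible. It then remains to shorten the arcs that are too long, and to distribute the remaining vertices among the sectors between the points. These choices reduce to 2-satisfiability.

\subsection{Strips}

We first describe what can be drawn inside one sector. Let $P,I,Q$ be disjoint vertex sets, with $P$ and $Q$ complete. The triple $(P,I,Q)$ is a \emph{strip} if $G[P\cup I\cup Q]$ has an intersection model on the real line in which $P$ is represented by half-lines $(-\infty,t)$, $I$ by bounded intervals, and $Q$ by half-lines $(s,\infty)$. It is a \emph{weak strip} if there is such a family that represents all pairs correctly, except possibly those in $P\times Q$. Consider two further conditions.
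\begin{enumerate}
\item[(S1)] If $u\in P$ and $v\in Q$ are not adjacent, then their common neighbors in $I$ form a complete set.
\item[(S2)] If $u\in P$ and $v\in Q$ are adjacent, then there are no equal or adjacent vertices $y\in(P\cup I)\setminus N[v]$ and $y'\in(I\cup Q)\setminus N[u]$.
\end{enumerate}

\begin{lemma}\label{lem:strips}
Strips and weak strips can be recognized, and their models built, in polynomial time. Every weak strip that satisfies (S1) and (S2) is a strip.
\end{lemma}

\begin{proof}
Add to $G[P\cup I\cup Q]$ an induced path $\alpha'\alpha\gamma\beta\beta'$, making $\alpha$ complete to $P$, $\beta$ complete to $Q$, and $\gamma$ complete to $P\cup I\cup Q$. If the triple is a strip, the new graph is an interval graph. Conversely, take an interval model in which this path runs from left to right. The intervals of $I\cup Q$ meet $\gamma$ and miss $\alpha$, so they lie to the right of $\alpha$. Hence those of $P$ can be prolonged to $-\infty$, and symmetrically for $Q$. This recognizes strips.

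In a weak model, shorten every half-line as much as its neighbors in $I$ allow. Then $u\in P$ meets $v\in Q$ exactly when they have two non-adjacent common neighbors in $I$. So a triple is a weak strip if and only if it becomes a strip when the edges between $P$ and $Q$ are redefined by this rule.

For the last claim, fix a weak model. For each $a\in I\cup Q$ and $b\in P\cup I$, prescribe the order of $s(a)$ and $t(b)$ as follows. If $a\in Q$ and $b\in P$, let $s(a)<t(b)$ exactly when $a$ and $b$ are adjacent. Otherwise, keep the order of the weak model. If these prescriptions are acyclic, any linear extension gives a model of the strip. If not, since they orient a complete bipartite graph, they have a cycle of length four,
\[
s(v)<t(u)<s(y')<t(y)<s(v).
\]
At least one of these four relations is between $P$ and $Q$. Up to symmetry, there are two cases.

\begin{description}
\item[Case 1:] $u\in P$ and $v\in Q$. Then $u$ and $v$ are adjacent, $y'\notin N[u]$, and $y\notin N[v]$. By (S2), $y$ and $y'$ are neither equal nor adjacent. Since $s(y')<t(y)$, both are in $I$, and $y'$ lies to the left of $y$. Then $y\notin N[u]$, so the pair $y,y$ contradicts (S2).
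\item[Case 2:] $u\in P$, $y'\in Q$, and $v,y\in I$. Then $u$ and $y'$ are not adjacent, and $y$ lies to the left of $v$. Both half-lines meet both intervals, which contradicts (S1).\qedhere
\end{description}
\end{proof}

\subsection{Plans}

In a \emph{discrete model}, the circle is replaced by a finite cycle of \emph{positions}, and an arc is a nonempty set of consecutive positions, possibly all of them. A discrete model is \emph{saturated} if prolonging any arc by one position changes the graph. Prolonging arcs in this way is a standard device, used for instance in the stable models of \citet{JLMSS2011}.

\begin{lemma}\label{lem:points}
Let $c$ be a position in a saturated discrete model of $G$, and let $X$ be the set of vertices whose arcs contain $c$. Then $X=K$ or $X=K\cap(N[z]\cup N[z'])$, for some clique $K$ and vertices $z,z'$.
\end{lemma}

\begin{proof}
Take a clique $K\supseteq X$, and suppose $K\ne X$. Delete $c$ to obtain a path. Among the arcs that avoid $c$, let $z$ be one that ends first and $z'$ one that begins last on this path.

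Let $w\in K\setminus X$. By saturation, the position after the arc of $w$ lies in the arc of a non-neighbor of $w$. This non-neighbor is not in $K$, so it avoids $c$ and lies entirely after $w$ on the path. Hence $z'$ lies entirely after $w$. Symmetrically, $z$ lies entirely before $w$. Thus $w\notin N[z]\cup N[z']$. On the other hand, every arc of $X$ contains $c$ and meets $w$, so it meets $z$ or $z'$.
\end{proof}

A \emph{plan} for $G$ is a cyclic sequence $X_0,\ldots,X_{q-1}$ of complete sets, with exactly $2\ell+1$ of the indices \emph{marked}, such that the \emph{trace} $T(v)=\{i\mid v\in X_i\}$ of each vertex is a cyclic range of $\mathbb Z_q$. A trace may be empty, but it may not be all of $\mathbb Z_q$. The plan is \emph{realizable} if there are discrete models $(L_v)$ and $(M_v)$ of $G$ on one cycle, and distinct positions $c_0,\ldots,c_{q-1}$ in cyclic order, such that
\begin{itemize}
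\item $L_v\subseteq M_v$ for every $v$, and $X_i=\{v\mid c_i\in M_v\}$ for every $i$;
\item each $L_v$ contains at most $\ell$ marked positions, where $c_i$ is marked when $i$ is.
\end{itemize}
Let $\X$ be the family of all sets of the two forms in Lemma~\ref{lem:points}, together with the sets obtained from them by deleting the universal vertices of $G$.

\begin{lemma}\label{lem:plan}
Every $\ell$-framed graph with at most one universal vertex has a realizable plan with $q\le6\ell+3$ and all its sets in $\X$.
\end{lemma}

\begin{proof}
Take an $\ell$-framed model. Use as positions the points of the frame, which we mark, and one more point between every two consecutive extremes. This gives a discrete model $(L_v)$. Prolong its arcs until a saturated model $(M_v)$ is reached.

Consider the stretch between two consecutive marked positions, and the non-universal vertices $v$ for which the complement $\overline{M_v}$ lies inside it. Suppose three of these complements $\overline{M_{v_1}},\overline{M_{v_2}},\overline{M_{v_3}}$ are pairwise disjoint and appear in this order. Let $w_1$ and $w_3$ be non-neighbors of $v_1$ and $v_3$, respectively. Their arcs lie in $\overline{M_{v_1}}$ and $\overline{M_{v_3}}$, and hence in $M_{v_2}$, so both are adjacent to $v_2$. Then $L_{v_2}$ meets $\overline{M_{v_1}}$ and $\overline{M_{v_3}}$ and avoids $\overline{M_{v_2}}$. It therefore contains all the marked positions, a contradiction.

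Intervals of which no three are pairwise disjoint can be pierced by two points. Let the $c_i$ be the marked positions, together with at most two piercing positions from each stretch. Then $M_v$ misses some $c_i$ for every non-universal $v$. If $v$ is universal, then $M_v$ is the whole cycle, and we delete from it one marked position outside $L_v$. The result is still a model of $G$. By Lemma~\ref{lem:points}, the sets $X_i$ belong to $\X$.
\end{proof}

\subsection{Assignments}

Fix a plan. We call the pair of indices $i,i+1$ \emph{sector $i$}, and we put $P_i=X_i\setminus X_{i+1}$ and $Q_i=X_{i+1}\setminus X_i$. In a realization, sector $i$ is the stretch from $c_i$ to $c_{i+1}$. The arc $M_v$ meets it in an initial part if $v\in P_i$, and in a final part if $v\in Q_i$. It contains the whole sector if $v\in X_i\cap X_{i+1}$, because $T(v)\ne\mathbb Z_q$.

A \emph{block} is a component of the subgraph induced by the vertices with empty trace. Two blocks $D,D'$, possibly equal, are \emph{compatible at $i$} if $(P_i,D\cup D',Q_i)$ is a weak strip that satisfies (S1). Sector $i$ is \emph{open} for $D$ if $D$ is compatible with itself at $i$, $N(D)\subseteq X_i\cup X_{i+1}$, and every vertex of $X_i\cap X_{i+1}$ is complete to $D$.

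\begin{lemma}\label{lem:blocks}\mbox{}
\begin{enumerate}[(i)]
\item In the model $(M_v)$ of a realization, each block lies inside a sector that is open for it, and the blocks inside sector $i$ are pairwise compatible at $i$.
\item If sector $i$ is open for some blocks that are pairwise compatible at $i$, and $I$ is their union, then $(P_i,I,Q_i)$ is a weak strip that satisfies (S1).
\item If three sectors are open for $D$, then $N(D)$ is a complete set that depends only on these three sectors, and each of its vertices is complete to $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A block is connected and avoids every $c_i$, so it lies inside one sector. Restricting the arcs to that sector gives a weak model and the two conditions on $X_i$ and $X_{i+1}$. If $u\in P_i$ and $v\in Q_i$ are not adjacent, then every common neighbor inside the sector contains the last position of $M_u$. This gives (S1).

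(ii) Condition (S1) involves at most two blocks at a time, so it holds. Write $D\prec D'$ if every vertex of $P_i\cap N(D')$ is complete to $D$ and every vertex of $Q_i\cap N(D)$ is complete to $D'$. This relation is transitive. In a weak model of two distinct blocks, one of them, say $D$, lies to the left of the other, and then $D\prec D'$. Hence the blocks can be listed so that $D\prec D'$ whenever $D$ comes before $D'$. Concatenate their weak models in this order. End each half-line of $P_i$ in the last block where it has a neighbor, or before all blocks if there is none. Treat $Q_i$ symmetrically.

(iii) Let $Y$ be the set of vertices that belong to $X_i\cup X_{i+1}$ for each of the three sectors $i$. Then $N(D)\subseteq Y$. A vertex belongs to $P_i$ for at most one $i$, and to $Q_i$ for at most one $i$. So each $v\in Y$ belongs to $X_i\cap X_{i+1}$ for one of the three sectors. It is therefore complete to $D$ and to $Y\setminus\{v\}$.
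\end{proof}

A vertex with nonempty trace is \emph{short} if its trace has at most $\ell$ marked indices, and it is \emph{long} otherwise. The only \emph{window} of a short vertex is its trace. The \emph{windows} of a long vertex $v$ are the maximal subranges of $T(v)$ with exactly $\ell$ marked indices, numbered in their order along $T(v)$. Only the first window contains the first index of $T(v)$, and only the last window contains the last index.

An \emph{assignment} chooses a window $W(v)$ for each vertex with nonempty trace, and places each block in a sector that is open for it. A vertex $v$ \emph{visits} sector $i$ if $W(v)$ contains $i$ or $i+1$, or if $v$ belongs to a block placed there. Let $I_i$ be the union of the blocks placed in sector $i$, and let $P_i^*$ and $Q_i^*$ be the sets of vertices of $P_i$ and $Q_i$ that visit it. Thus a vertex of $P_i$ is in $P_i^*$ exactly when it uses its last window, and a vertex of $Q_i$ is in $Q_i^*$ exactly when it uses its first window. The assignment is \emph{good} if every two adjacent vertices visit a common sector, and every triple $(P_i^*,I_i,Q_i^*)$ is a strip.

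\begin{lemma}\label{lem:good}
A good assignment yields an $\ell$-framed model in polynomial time. In this model, two adjacent vertices that visit a sector meet inside that sector.
\end{lemma}

\begin{proof}
Choose points $c_0,\ldots,c_{q-1}$ around a circle. Between $c_i$ and $c_{i+1}$ draw a model of $(P_i^*,I_i,Q_i^*)$, with the half-lines running to $c_i$ and $c_{i+1}$. Any other vertex $v$ that visits sector $i$ belongs to $X_i\cap X_{i+1}$, so it is adjacent to all the other visitors. Give $v$ the whole sector, except for a tiny piece at an end whose index is not in $W(v)$. Inside each sector, the adjacencies among its visitors are now represented exactly. Finally, give $c_i$ to each $v$ with $i\in W(v)$. The pieces of $v$ join into one arc, which contains $c_i$ only for $i\in W(v)$. The result is a model of the graph, and the marked points form a $(2\ell+1,\ell)$-frame.
\end{proof}

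\subsection{Finding a good assignment}

Condition (S2) involves up to four vertices. The main point of the next proof is that it can nevertheless be enforced by clauses with two literals.

\begin{lemma}\label{lem:2sat}
There is an algorithm that, given $G$ and a plan, runs in $q^{q^3}n^{O(1)}$ time and either builds an $\ell$-framed model of $G$ or fails. It does not fail if the plan is realizable.
\end{lemma}

\begin{proof}
Fail if some block has no open sector. Call a block \emph{loose} if it has at least three. By Lemma~\ref{lem:blocks}(iii), loose blocks have at most $q^3$ distinct neighborhoods. Keep one loose block for each neighborhood and delete the others. A realizable plan remains realizable.

The deleted blocks can be restored in any model given by Lemma~\ref{lem:good}. Indeed, let $D$ be a loose block that was kept, and let $w\in D$. The arcs of the complete set $N(D)\cup\{w\}$ meet pairwise inside the sector of $D$, so they share a small interval there. Once the arcs of $D$ are erased, this interval meets only the arcs of $N(D)$. Draw in it, side by side, interval models of $D$ and of the deleted blocks with the same neighborhood.

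Try each of the at most $q^{q^3}$ placements of the loose blocks that were kept. For each one we build a formula as follows. There is one variable for each block with exactly two open sectors. For each long vertex $v$ and each $j$, there is a variable stating that the number of $W(v)$ is at most $j$, and these variables are linked by the obvious implications. Each of the statements ``$D$ is placed in sector $i$'', ``$u\in P_i^*$'', and ``$v\in Q_i^*$'' is then a literal or a constant. The last two are constants for short vertices. There are three groups of constraints.

\medskip\noindent\emph{Group 1: adjacent vertices visit a common sector.} This is automatic inside a block and between a block and a short vertex, and it is a constant for two short vertices. Let $v$ be long. The sectors that $v$ can visit form a linear sequence without repetitions, and its windows visit subranges whose ends advance monotonically.
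\begin{itemize}
\item The windows of $v$ that visit a given sector have consecutive numbers. So an edge between $v$ and a block gives at most two clauses for each possible sector of the block.
\item The sectors visited by a short vertex form a cyclic range. This meets the sequence of $v$ in one range, or in an initial range and a final range. The allowed window numbers thus form an interval or the complement of an interval. This gives two unit clauses or one clause with two literals.
\item Let $u$ be long too. If $W(u)$ and $W(v)$ are disjoint, they contain $2\ell$ of the $2\ell+1$ marked indices. So, up to symmetry, the last marked index of $W(u)$ is followed, among the marked indices, by the first one of $W(v)$. If $W(u)$ is not the last window of $u$, it extends to just before that index, and $u$ and $v$ visit a common sector. The same holds if $W(v)$ is not the first window of $v$. Thus only the combinations (last, first) and (first, last) can fail, and each one that fails is excluded by one clause.
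\end{itemize}

\noindent\emph{Group 2: two blocks that are not compatible at $i$ are not both placed in sector $i$.}

\medskip\noindent\emph{Group 3: conflicts.} A \emph{conflict at $i$} is a tuple $(u,v,y,y')$ such that $u\in P_i$ and $v\in Q_i$ are adjacent, $y\notin N[v]$, $y'\notin N[u]$, and $y,y'$ are equal or adjacent. Let $E_i(u,v)$ be the statement ``$u\in P_i^*$ and $v\in Q_i^*$''. It is a literal or a constant unless $u$ and $v$ are both long. For each conflict at $i$ we impose the following.
\begin{enumerate}[(a)]
\item If $u$ and $v$ are both long, then $E_i(u,v)$ is false.
\item If one of $u,v$ is short, and $y$ or $y'$ belongs to a block $D$, then $E_i(u,v)$ is false or $D$ is not placed in sector $i$.
\item If $y\in P_i$, $y'\in Q_i$, and each of $\{u,v\}$ and $\{y,y'\}$ contains a short vertex, then $E_i(u,v)$ or $E_i(y,y')$ is false.
\end{enumerate}
All clauses have at most two literals, so the formula can be solved in polynomial time \citep{APT1979}. By Lemma~\ref{lem:good}, the following two claims finish the proof.

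\begin{description}
\item[Claim 1:] Every solution is a good assignment.

By Groups 1 and 2 and Lemmas~\ref{lem:strips} and~\ref{lem:blocks}(ii), we need only check (S2) for $(P_i^*,I_i,Q_i^*)$. A violation is a conflict $(u,v,y,y')$ with $E_i(u,v)$ true, $y\in P_i^*\cup I_i$, and $y'\in I_i\cup Q_i^*$. By (a), one of $u,v$ is short. By (b), neither $y$ nor $y'$ is in $I_i$, so $E_i(y,y')$ is true. Now $(y,y',u,v)$ is also a conflict at $i$, so one of $y,y'$ is short by (a). This contradicts (c).

\item[Claim 2:] If the plan is realizable, then one of the formulas has a solution.

Place each block in the sector where it lies in $(M_v)$. For a vertex $v$ with nonempty trace, let $A_v$ be a maximal arc with $L_v\subseteq A_v\subseteq M_v$ that contains at most $\ell$ marked positions. Then $W(v)=\{i\mid c_i\in A_v\}$ is a window. For the other vertices put $A_v=M_v$. The arcs $A_v$ form a model of the graph, so Group~1 is satisfied. Group~2 is satisfied by Lemma~\ref{lem:blocks}(i).

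Suppose that $u$ and $v$ are adjacent and $E_i(u,v)$ is true. The arc $A_u$ contains $c_i$ but not $c_{i+1}$, and $A_v$ contains $c_{i+1}$ but not $c_i$. Together they contain at most $2\ell$ marked positions, so both miss some marked position. Hence they meet inside sector $i$, and $M_u\cup M_v$ contains that whole sector. If $u$ and $v$ are both long, then $M_u$ and $M_v$ also share a marked position $c$. In this case $M_u$ contains the stretch from $c$ to $c_i$, and $M_v$ contains the stretch from $c_{i+1}$ to $c$. So $M_u\cup M_v$ is the whole cycle.

Now let $(u,v,y,y')$ be a conflict at $i$ with $E_i(u,v)$ true. The set $M_y\cap M_{y'}$ is nonempty and disjoint from $M_u\cup M_v$. So $u$ and $v$ are not both long, which gives (a). Also, $M_y\cap M_{y'}$ misses sector $i$. This gives (b). It gives (c) as well, because $E_i(y,y')$ would make $M_y$ and $M_{y'}$ meet inside sector $i$.\qedhere
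\end{description}
\end{proof}

\subsection{Recognition of $\lambda$-CA graphs}

To bound the number of plans, we use the following result.

\begin{theorem}[\citealp{BY1989}; see also \citealp{Alekseev2007}]\label{thm:BY}
Let $p\ge1$. If the complement of $G$ has no induced matching with $p+1$ edges, then $G$ has at most $n^{2p}$ cliques.
\end{theorem}

The smallest $\ell$-hole, $C_{4\ell+4}^{2\ell+1}$, is the complement of a matching with $2\ell+2$ edges. By Lemma~\ref{lem:powers}, an $\ell$-framed graph does not contain it, and so it has at most $n^{4\ell+2}$ cliques. The whole procedure is given in Algorithm~\ref{alg:recognition}.

\begin{algorithm}
\caption{Recognition of $\lambda$-CA graphs, where $r_\ell<\lambda\le r_{\ell+1}$.}\label{alg:recognition}

\textbf{Input:} A graph $G$.

\textbf{Output:} A model of $G$ with ratio less than $\lambda$, or a rejection.

\begin{enumerate}
\item Compute a circular-arc model $\M$ of $G$, and reject if there is none. If $\rho(\M)<\lambda$, output $\M$.
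\item If $\ell=0$, output an interval model of $G$, or reject if there is none.
\item If $G$ has several universal vertices, delete all but one.
\item List the cliques of $G$, rejecting as soon as there are more than $n^{4\ell+2}$. Build $\X$.
\item Apply Lemma~\ref{lem:2sat} to every plan with $q\le6\ell+3$ and sets in $\X$. If a model is found, restore the deleted vertices by duplicating the universal arc, and output the result. Otherwise, reject.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:algorithm}
Let $\lambda\in(0,\frac12)$ be a fixed rational number. There is a polynomial-time algorithm that, given a graph, finds either a $\lambda$-CA model of it or a minimal induced subgraph that is not $\lambda$-CA. If $r_\ell<\lambda\le r_{\ell+1}$ with $\ell\ge1$, its running time is $f(\ell)\,n^{O(\ell^2)}$ for some function $f$.
\end{theorem}

\begin{proof}
Step 1 takes polynomial time by the algorithm of \citet{McConnell2003} and Lemma~\ref{lem:core}. If it does not stop, then $G$ is $\lambda$-CA if and only if it is $\ell$-framed, by Theorem~\ref{thm:main}. Duplicating an arc preserves frames. So Steps 2--5 decide whether $G$ is $\ell$-framed, by Lemmas~\ref{lem:plan} and~\ref{lem:2sat} and Theorem~\ref{thm:BY}.

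Cliques can be listed with polynomial delay \citep{TIAS1977}. Since $|\X|=O(n^{4\ell+4})$, there are $2^{O(\ell)}n^{O(\ell^2)}$ plans. The model that is output becomes a $\lambda$-CA model by the stretching in Proposition~\ref{prop:ratio}. If $G$ is rejected, examine its vertices in turn, and delete each one whose removal leaves a rejected graph. This takes $n$ more executions and leaves a minimal forbidden induced subgraph.
\end{proof}

\section{The number of minimal forbidden subgraphs}\label{sec:many}

For $\lambda=\frac13$ there is only a bounded number of minimal forbidden induced subgraphs of each order \citep{CGS2017}. This fails for every larger $\lambda$, up to and including $\frac12$.

\begin{theorem}\label{thm:many}
For every $d\ge5$ there are at least $2^d/(2d)$ non-isomorphic circular-arc graphs with at most $4d+1$ vertices that are not NCA, but all of whose proper induced subgraphs are $1$-framed. Each is a minimal forbidden induced subgraph of the $\lambda$-CA graphs for every $\lambda\in(\frac13,\frac12]$.
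\end{theorem}

\begin{proof}
Let $\omega\in\{0,1\}^{\mathbb Z_d}$. On a circle of length $10d$, take for each $i$ the arcs
\[
h_i=(10i-2,\,10i+12),\qquad x_i=(10i-\tfrac12,\,10i+\tfrac12).
\]
If $\omega_i=0$, add the arcs $a_i=(10i+1,10i+4)$ and $b_i=(10i+6,10i+9)$. If $\omega_i=1$, add the single arc $a_i=b_i=(10i+1,10i+9)$. Let $H_\omega$ be the intersection graph, and let $G_\omega$ be the circular-arc graph obtained by adding a universal vertex $u$. The $h_i$ induce a hole, and they are the vertices of $H_\omega$ with degree greater than three. Moreover, $\omega_i=1$ exactly when $h_{i-1},h_i,h_{i+1}$ have a common neighbor in $H_\omega$. Thus $G_\omega$ determines $\omega$ up to rotation and reflection, which gives the count.

Suppose $G_\omega$ has a normal model. The arcs of $h_{i-1},h_i,b_{i-1},x_i,a_i$ all miss the arc of $h_{i+2}$, so they are intervals of a line. The last three are pairwise disjoint, and each meets the first two. Hence the middle one of the three lies inside $h_{i-1}\cap h_i$.

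Let $J$ be the complement of the arc of $u$. Then $J$ contains no arc, since $u$ is universal, and it lies inside no arc, since the model is normal. The arcs of the hole cover the circle. Among those that contain the first point of $J$, let $h$ reach farthest. Then $t(h)\in J$. Let $h'$ be an arc of the hole that contains $t(h)$. By normality and the choice of $h$, the arc $h'$ does not contain the first point of $J$, and $h\cap h'=(s(h'),t(h))\subseteq J$. But $h\cap h'$ contains an arc, a contradiction.

Now delete a vertex $z$ from $G_\omega$. We find a model of $H_\omega\setminus\{z\}$ and points $p,p'$ such that no arc contains both points and no arc lies inside $[p,p']$. In every case $p'=10i+3$.
\begin{itemize}
\item If $z=x_i$, take $p=10i-3$.
\item If $z=a_i$, prolong $x_i$ so that it ends at $10i+4$, and take $p=10i-3$.
\item If $z=b_{i-1}$, prolong $x_i$ so that it begins at $10i-4$, and take $p=10i-3$.
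\item If $z=h_i$, take $p=10i$.
\end{itemize}
Represent $u$ by the complement of a small neighborhood of $[p,p']$. This gives a model of $G_\omega\setminus\{z\}$ in which $\{p,p',10i+25\}$ is a $(3,1)$-frame. Finally, if $z=u$, then $\{-3,3,25\}$ is a $(3,1)$-frame of the original model of $H_\omega$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The characterization of NHCA graphs by \citet{LSS2013} is one case of a characterization that holds for every arc length $\lambda<\frac12$. For circular-arc graphs that contain an $\ell$-hole, it consists of explicit forbidden induced subgraphs, and any one model decides membership. For the other graphs, membership is decided by the algorithm for $\ell$-framed graphs.

Two things are not achieved here. First, for $\ell\ge1$ we do not list the minimal circular-arc graphs that have no $\ell$-hole and are not $\ell$-framed. Thus condition (iii) of Theorem~\ref{thm:main} can be tested in polynomial time, but it is not given by an explicit list. The graphs of Theorem~\ref{thm:many} show that such a list has exponentially many members.

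Second, the exponent in Theorem~\ref{thm:algorithm} grows as $\lambda$ approaches $\frac12$. Although the classes we recognize exhaust the NCA graphs, the theorem does not settle the question of \citet{LSS2013} on recognizing NCA graphs in polynomial time. It would also be interesting to know whether $\ell$-framed graphs can be recognized in $f(\ell)\,n^{O(1)}$ time.

\begin{thebibliography}{99}

\bibitem[Adamaszek(2013)]{Adamaszek2013}
M.~Adamaszek. Clique complexes and graph powers. \emph{Israel J. Math.}, 196:295--319, 2013.

\bibitem[Adamaszek and Adams(2017)]{AA2017}
M.~Adamaszek and H.~Adams. The Vietoris--Rips complexes of a circle. \emph{Pacific J. Math.}, 290:1--40, 2017.

\bibitem[Adamaszek et~al.(2016)]{AAFPP2016}
M.~Adamaszek, H.~Adams, F.~Frick, C.~Peterson, and C.~Previte-Johnson. Nerve complexes of circular arcs. \emph{Discrete Comput. Geom.}, 56:251--273, 2016.

\bibitem[Alc\'on et~al.(2018)]{Alcon2018}
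L.~Alc\'on, F.~Bonomo, G.~Dur\'an, M.~Gutierrez, M.~P. Mazzoleni, B.~Ries, and M.~Valencia-Pabon. On the bend number of circular-arc graphs as edge intersection graphs of paths on a grid. \emph{Discrete Appl. Math.}, 234:12--21, 2018.

\bibitem[Alekseev(2007)]{Alekseev2007}
V.~E. Alekseev. An upper bound for the number of maximal independent sets in a graph. \emph{Discrete Math. Appl.}, 17:355--359, 2007.

\bibitem[Aspvall et~al.(1979)]{APT1979}
B.~Aspvall, M.~F. Plass, and R.~E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. \emph{Inform. Process. Lett.}, 8:121--123, 1979.

\bibitem[Balas and Yu(1989)]{BY1989}
E.~Balas and C.~S. Yu. On graphs with polynomially solvable maximum-weight clique problem. \emph{Networks}, 19:247--253, 1989.

\bibitem[Booth and Lueker(1976)]{BL1976}
K.~S. Booth and G.~S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. \emph{J. Comput. System Sci.}, 13:335--379, 1976.

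\bibitem[Cao et~al.(2017)]{CGS2017}
Y.~Cao, L.~N. Grippo, and M.~D. Safe. Forbidden induced subgraphs of normal Helly circular-arc graphs: characterization and detection. \emph{Discrete Appl. Math.}, 216:67--83, 2017.

\bibitem[Cao and Krawczyk(2024)]{CK2024}
Y.~Cao and T.~Krawczyk. Characterization of circular-arc graphs: III. Chordal graphs. arXiv:2409.02733, 2024.

\bibitem[Golumbic and Hammer(1988)]{GH1988}
M.~C. Golumbic and P.~L. Hammer. Stability in circular arc graphs. \emph{J. Algorithms}, 9:314--320, 1988.

\bibitem[Joeris et~al.(2011)]{JLMSS2011}
B.~L. Joeris, M.~C. Lin, R.~M. McConnell, J.~P. Spinrad, and J.~L. Szwarcfiter. Linear-time recognition of Helly circular-arc models and graphs. \emph{Algorithmica}, 59:215--239, 2011.

\bibitem[Lekkerkerker and Boland(1962)]{LB1962}
C.~G. Lekkerkerker and J.~C. Boland. Representation of a finite graph by a set of intervals on the real line. \emph{Fund. Math.}, 51:45--64, 1962.

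\bibitem[Lin et~al.(2010)]{LSS2010}
M.~C. Lin, F.~J. Soulignac, and J.~L. Szwarcfiter. The clique operator on circular-arc graphs. \emph{Discrete Appl. Math.}, 158:1259--1267, 2010.

\bibitem[Lin et~al.(2013)]{LSS2013}
M.~C. Lin, F.~J. Soulignac, and J.~L. Szwarcfiter. Normal Helly circular-arc graphs and its subclasses. \emph{Discrete Appl. Math.}, 161:1037--1059, 2013. Preprint: Subclasses of normal Helly circular-arc graphs, arXiv:1103.3732, 2011.

\bibitem[McConnell(2003)]{McConnell2003}
R.~M. McConnell. Linear-time recognition of circular-arc graphs. \emph{Algorithmica}, 37:93--147, 2003.

\bibitem[Safe(2022)]{Safe2022}
M.~D. Safe. Essential obstacles to Helly circular-arc graphs. 2022. arXiv:1612.01513.

\bibitem[Tsukiyama et~al.(1977)]{TIAS1977}
S.~Tsukiyama, M.~Ide, H.~Ariyoshi, and I.~Shirakawa. A new algorithm for generating all the maximal independent sets. \emph{SIAM J. Comput.}, 6:505--517, 1977.

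\end{thebibliography}

\end{document}
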